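# An elementary proof of the index formula for the extended Heisenberg calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorokhovsky and van Erp expressed the index of an elliptic operator in the extended Heisenberg calculus through a cyclic character of its symbol. We deduce their formula directly from Boutet de Monvel's theorem on Toeplitz operators. The K-theory of noncommutative symbol algebras, on which the known proof rests, is replaced by one inequality for a finite matrix. The index formula for the Heisenberg calculus is not used.

## 1. Introduction

Let $M$ be a closed manifold of dimension $2n+1$ with contact form $\alpha$, oriented by $\alpha(d\alpha)^n$. The extended Heisenberg calculus of Epstein and Melrose [EM, Ep] contains both the classical and the Heisenberg pseudodifferential operators. For an operator $\mathcal L$ of order zero with invertible extended symbol $\sigma$, Gorokhovsky and van Erp proved [GE2, Theorem 8.1]
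$$\operatorname{Index}\mathcal L=\int_M\chi(s(\sigma))\wedge\hat A(M).$$

**Previous work.** Boutet de Monvel [Bo] computed the index of Toeplitz operators, and Epstein and Melrose extended his formula to Hermite operators [Ep]. Van Erp [vE] and Baum and van Erp [BvE] solved the Heisenberg index problem in K-theory. A local formula for the Heisenberg calculus was found in [GE1].

The only proof of the extended formula that I know of has two layers.

1. In [GE2], a comparison of exact sequences shows that the Heisenberg and extended symbol algebras have the same $K_1$. This reduces the formula to the main theorem of [GE1].
2. In [GE1], a different trace and cyclic cocycle are constructed, and $K_1$ of the Heisenberg symbol algebra is shown to be generated by Toeplitz symbols and bundle automorphisms. Boutet de Monvel's theorem then applies.

The trace of [GE1] was simplified in [GE3]. The recent equivariant theorem [GE5] still follows the same K-theoretic reduction.

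**What is new.** The contribution is the proof. As in [GE1], we end at Toeplitz symbols and bundle automorphisms, but we reach them by deforming the given symbol directly. The new step is the proof of Lemma 1, which writes down the required homotopy and checks invertibility by expanding a square. The reduction uses no K-groups, exact sequences, C\*-completions or Bott periodicity, and it needs no second cocycle. Boutet de Monvel's theorem is the only index theorem assumed, and no lemma of [GE1] or [GE2] is assumed.

**Credit.** That the equatorial symbol is topologically trivial is known; see [BvE, §2.5]. The matrix we use to prove it is a version of the spectral localizer of Loring and Schulz-Baldes [LS], built on the Bott–Dirac operator (see [HKT]). Identities (5) and (6) below are stated in [GE2], where the calculations are omitted. We prove them by standard methods from [CM, GS, Ge].

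## 2. The statement

### Symbols

Let $H=\ker\alpha$. Fix a complex structure $J$ on $H$ such that $d\alpha(\cdot,J\cdot)$ is a metric, and a unitary connection on $H^{1,0}$ with curvature $F$. Put
$$u=\frac1{2\pi i},\qquad c_1=-u\operatorname{tr}F .$$

Let $\mathcal W$ be the algebra of smooth functions on $H^*$ that are classical symbols in the fibres, with expansions $\sum_j a_{2j}$ in terms homogeneous of even degree $-2j$. The product is the fibrewise Weyl product. It is normalized by $[X,Y]=i\,d\alpha(X,Y)$ for $X,Y\in H_p$, viewed as linear functions on $H_p^*$.

Let $\mathcal B$ be the algebra of formal expansions. The expansion map $\lambda:\mathcal W\to\mathcal B$ has the Schwartz symbols as its kernel. The map $\iota(\sum a_{2j})=\sum(-1)^ja_{2j}$ is an anti-automorphism of $\mathcal B$. Set
$$(\mathcal W_+,\lambda_+,\epsilon_+)=(\mathcal W,\lambda,1),\qquad(\mathcal W_-,\lambda_-,\epsilon_-)=(\mathcal W^{op},\iota\lambda,(-1)^n).$$
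Both $\lambda_\pm:\mathcal W_\pm\to\mathcal B$ are homomorphisms. Replacing $(\alpha,J)$ by $(-\alpha,-J)$ interchanges $\mathcal W_+$ and $\mathcal W_-$. A superscript $0$ means order at most zero. By the Neumann series, a matrix over $\mathcal B^0$ is invertible exactly when its leading term is.

An *extended symbol* is a triple $\sigma=(w_+,w_-,f)$. Here $w_\pm\in M_r(\mathcal W^0_\pm)$, and $f_t$, $0\le t\le1$, is a smooth path of matrix functions on the sphere bundle $S(H^*)$ from the leading term of $w_-$ to that of $w_+$. As in [GE1], the $+$ component is the one where the Reeb field has symbol $+i$.

A *lift* of $\sigma$ is a smooth path $\gamma_t\in M_r(\mathcal B^0)$ with leading term $f_t$, such that $\gamma_0=\lambda_-w_-$ and $\gamma_1=\lambda_+w_+$. The canonical section is $s(\sigma)=(w_+,w_-,\gamma)$ with
$$\gamma_t=f_t+(1-t)(\lambda_-w_--f_0)+t(\lambda_+w_+-f_1).$$

### Curvature and traces

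Weyl symbols act on the Fock bundle $\mathcal F$, the Hilbert completion of $\operatorname{Sym}H^{1,0}$. The vectors $Z_j$ of an orthonormal frame of $H^{1,0}$ act as creation operators, and the $\bar Z_j$ as their adjoints. Let $Q=|v|^2$ be the harmonic oscillator, and let $\Pi$ be the projection onto the vacuum line $\operatorname{Sym}^0H^{1,0}=M\times\mathbb C$.

The connection induces a derivation $\nabla$ on forms with values in $\mathcal W_\pm$ or $\mathcal B$, commuting with $\lambda_\pm$. Write $FZ_k=\sum_jF_{jk}Z_j$ and put
$$\theta=\tfrac12\sum F_{jk}(Z_j\bar Z_k+\bar Z_kZ_j),\qquad\theta_\pm=\pm\theta .$$
The commutation relations and the Bianchi identity give, in $\mathcal W_\pm$,
$$\nabla^2=[\theta_\pm,\cdot\,],\qquad\nabla\theta_\pm=0,\qquad\lambda_\pm\theta_\pm=\theta,\qquad\nabla\Pi=0,\qquad\theta\Pi=\Pi\theta=\tfrac12(\operatorname{tr}F)\Pi .$$

The regularized trace $\overline{\operatorname{Tr}}$ is defined fibrewise by meromorphic continuation:
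$$\operatorname{Tr}(aQ^{-z})=-z^{-1}\operatorname{Res}(\lambda a)+\overline{\operatorname{Tr}}\,a+O(z),\qquad \operatorname{Res}\sum a_{2j}=-\frac1{2(2\pi)^n}\int_{S^{2n-1}}a_{2n}.$$
The residue is a trace on $\mathcal B$. The functional $\overline{\operatorname{Tr}}$ is $U(n)$-invariant, so $d\,\overline{\operatorname{Tr}}=\overline{\operatorname{Tr}}\,\nabla$. On matrices, both functionals include the matrix trace. Finally, define a derivation of $\mathcal B$ by
$$\delta b=[b,\log Q]=-(\log\operatorname{Ad}_Q)b=\sum_{k\ge1}\frac{(-1)^k}{k}\operatorname{ad}_Q^k(b)\,Q^{-k}.$$
The series makes sense because $\operatorname{ad}_Q$ preserves order.

### The character

For forms $x_j$ with values in matrices over $\mathcal W_\pm$ or $\mathcal B$, put
$$I(x_1,\dots,x_k)=\int_{\Delta^k}e^{-t_0u\theta}x_1e^{-t_1u\theta}\cdots x_ke^{-t_ku\theta}\,dt_1\cdots dt_k,$$
using $\theta_\pm$ in $\mathcal W_\pm$. In $\mathcal W_\pm$ define the graded cyclic bracket
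$$\langle x_0,\dots,x_k\rangle=\sum_{j=0}^k\pm\,\overline{\operatorname{Tr}}\,I(x_j,\dots,x_k,x_0,\dots,x_{j-1}),$$
where each sign is the Koszul sign of the rotation. Set
$$\Phi^\pm(a_0\otimes\dots\otimes a_k)=\langle a_0,\nabla a_1,\dots,\nabla a_k\rangle,$$
$$\phi(b_0\otimes\dots\otimes b_k)=\sum_{m=1}^k(-1)^{m-1}\operatorname{Res}\,b_0\,I(\nabla b_1,\dots,\delta b_m,\dots,\nabla b_k).$$
Both vanish when an entry other than the zeroth is $1$, so we work modulo such tensors.

From now on, paths are piecewise smooth. For a path $a=a_t$ of invertible matrices, write
$$X=a^{-1}\otimes a,\qquad y=a^{-1}\dot a,\qquad T_l=\sum_{j=0}^lX^{\otimes(j+1)}\otimes y\otimes X^{\otimes(l-j)} .$$
The Chern character and the integrand of its transgression are
$$\operatorname{Ch}(a)=\sum_{l\ge0}(-u)^{l+1}l!\,X^{\otimes(l+1)},\qquad\xi(a)=-y-\sum_{l\ge0}(-u)^{l+1}l!\,T_l .$$
Put
$$\operatorname{cs}_\pm(w)=\Phi^\pm(\operatorname{Ch}w),\qquad\rho(\gamma)=\int\phi(\xi(\gamma_t))\,dt .$$
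These sums are finite for reasons of degree. The form $\rho$ is additive under concatenation and vanishes on constant paths. The character of a lifted invertible symbol is
$$\chi(w_+,w_-,\gamma)=\operatorname{cs}_+(w_+)-(-1)^n\operatorname{cs}_-(w_-)-\rho(\gamma).\tag{1}$$

**Theorem.** *Let $\mathcal L$ be an operator of order zero in the extended Heisenberg calculus, acting on $C^\infty(M,\mathbb C^r)$, with invertible symbol $\sigma=(w_+,w_-,f)$. For every lift $\gamma$, the form (1) is closed, and*
$$\operatorname{Index}\mathcal L=\int_M\chi(w_+,w_-,\gamma)\wedge\hat A(M).$$
*In particular, $\operatorname{Index}\mathcal L=\int_M\chi(s(\sigma))\wedge\hat A(M)$.*

*Comparison with [GE2].* The class of (1) is the character of [GE2, Definition 7.3]. The map $R$ there is our substitution $u=1/2\pi i$. Three points in the printed definitions need care.

- The formula printed for $s$ omits $f$, and so is not a section. We have restored $f$, parametrized in the same direction as its lift. The theorem covers every section.
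- We normalize $\operatorname{Tch}=\int\xi\,dt$ so that the transgression identity stated there holds. The printed expression has one surplus factor $u$.
- We take the sign of $\operatorname{Res}$ from the integral formula there, and read $\log(x^2+\xi^2)$ as the logarithm of the operator $Q$. This is the reading under which [GE2, Lemma 4.1] holds.

### Results assumed

**(A) The basic Weyl calculus** [Fo; Sh, Chapter IV]. Symbols of order zero act boundedly, with norm controlled by symbol seminorms, and Schwartz symbols act compactly. A matrix over $\mathcal W^0$ that is invertible on every Fock space has its inverse over $\mathcal W^0$, smoothly in parameters. Translating a symbol conjugates its operator by a unitary. Rank-one operators between vectors of $\operatorname{Sym}H^{1,0}$ have Schwartz symbols, and matrix elements between such vectors are integrals of the symbol against Schwartz functions. The symbol of $e^{-tQ}$ is $(\cosh t)^{-n}e^{-|v|^2\tanh t}$ (Mehler's formula).

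**(B) The Fredholm property** [EM, Ep]. Operators with invertible extended symbol are Fredholm. The index depends only on the symbol and is constant along paths of invertible symbols.

**(C) Boutet de Monvel's theorem** [Bo]; for arbitrary contact manifolds see [Ep] or [GE4, Theorem 2]. For smooth $h:M\to GL_m(\mathbb C)$, put
$$\tau_h=1+\Pi(h-1),\qquad\operatorname{ch}(h)=-\sum_{l\ge0}\frac{l!\,u^{l+1}}{(2l+1)!}\operatorname{tr}(h^{-1}dh)^{2l+1}.$$
If $S$ is a Szegő projection, the Toeplitz operator $ShS+1-S$ has symbol $(\tau_h,1,1)$ and index $\int_M\operatorname{ch}(h)\operatorname{Td}(H^{1,0})$.

We have $\operatorname{Td}(H^{1,0})=e^{c_1/2}\hat A(M)$ in cohomology. Passing to $(-\alpha,-J)$ changes $c_1$ to $-c_1$ and multiplies the orientation by $(-1)^{n+1}$. Composing the Toeplitz operators for $\alpha$ and $-\alpha$ therefore gives
$$\operatorname{Index}(\tau_{h_+},\tau_{h_-},1)=\int_M\Big(\operatorname{ch}(h_+)e^{c_1/2}-(-1)^n\operatorname{ch}(h_-)e^{-c_1/2}\Big)\hat A(M).\tag{2}$$

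## 3. Deforming the symbol

**Lemma 1.** *Let $w\in GL_r(\mathcal W^0)$ have leading term $f$. For some $m$, the map $f\oplus1_m:S(H^*)\to GL_{r+m}(\mathbb C)$ is smoothly homotopic to the pullback of a smooth map $g:M\to GL_{r+m}(\mathbb C)$.*

*Proof.* Let $e_j$ be exterior multiplication by $Z_j$. On $\mathcal F\otimes\Lambda H^{1,0}\otimes\mathbb C^r$ consider
$$D=\sum_j(\bar Z_j\otimes e_j+Z_j\otimes e_j^*).$$
This symmetric operator is independent of the frame and reverses the parity of the exterior degree. Its square $D^2=\sum_j(Z_j\bar Z_j+e_je_j^*)$ is the total degree. So its kernel is the degree zero part, $M\times\mathbb C^r$.

For $v\in H_p^*$, let $w_v$ be the operator with translated symbol $w(p,\cdot+v)$. With respect to even and odd exterior degree, put
$$W_v=\operatorname{diag}(w_v,-w_v^*),\qquad K_v=DW_v+W_v^*D .$$
Then $K_v$ equals $[D,w_v]$ on the even part and $-[D,w_v^*]$ on the odd part. Commutators with $Z_j$ and $\bar Z_j$ are first derivatives of the symbol. By (A) and compactness of $M$, there is thus a constant $C\ge1$ with
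$$\|W_v\|,\ \|W_v^{-1}\|,\ \|K_v\|\le C\qquad\text{for all }v\in H^*.$$

Take $\kappa=1/(2C^3)$ and an integer $N\ge8C^8$. Let $E$ be the finite-rank bundle of vectors of total degree at most $N$, and let $P$ be the orthogonal projection onto it. Define
$$A_v=(\kappa D+PW_v)|_{E_p}\in\operatorname{End}E_p .$$
For $\psi\in E_p$, the identity $DW_v=K_v-W_v^*D$ gives
$$\|(1-P)W_v\psi\|^2\le N^{-1}\|DW_v\psi\|^2\le\kappa^2\big(\|D\psi\|^2+\|\psi\|^2\big).$$
Since $D$ preserves $E$, it follows that
$$\begin{aligned}\|A_v\psi\|^2&=\kappa^2\|D\psi\|^2+\kappa(K_v\psi\,|\,\psi)+\|W_v\psi\|^2-\|(1-P)W_v\psi\|^2\\&\ge(C^{-2}-\kappa C-\kappa^2)\|\psi\|^2\ \ge\ \frac{\|\psi\|^2}{4C^2}.\end{aligned}\tag{3}$$

Now let $v\in S(H^*)$ and $R\to\infty$. The symbols $w(p,\cdot+Rv)$ stay bounded and converge to the constant $f(v)$, uniformly on compact sets and in $v$. By (A), their matrix elements converge too. So $A_{Rv}$ converges, uniformly in $v$, to
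$$\kappa D+\operatorname{diag}(f(v),-f(v)^*).\tag{4}$$
By (3), the family $A_{Rv}$, $0\le R\le\infty$, is a homotopy of automorphisms of the pullback of $E$ to $S(H^*)$. It joins (4) to $A_0$, which is pulled back from $M$.

Split $E=\mathbb C^r\oplus E'$ into degree zero and positive degree. The operator (4) preserves this splitting and equals $f$ on $\mathbb C^r$. On $E'$, scale its second term to zero. Since $f(v)$ commutes with $D$, the cross term vanishes:
$$\|(\kappa D+t\operatorname{diag}(f,-f^*))\psi\|^2=\kappa^2\|D\psi\|^2+t^2\|\operatorname{diag}(f,-f^*)\psi\|^2\ge\kappa^2\|\psi\|^2 .$$
Hence $f\oplus\kappa D|_{E'}$ is homotopic to $A_0$, and $f\oplus1_{E'}$ is homotopic to $A_0(1\oplus\kappa D|_{E'})^{-1}$. Add the identity of a bundle $E''$ with $E'\oplus E''$ trivial, and smooth the homotopy. ∎

**Lemma 2.** *Let $w\in GL_r(\mathcal W_\pm^0)$.*

*(a) Every path $\gamma$ in $GL_r(\mathcal B^0)$ ending at $\lambda_\pm w$ is the image under $\lambda_\pm$ of a path in $GL_r(\mathcal W^0_\pm)$ ending at $w$.*

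*(b) Suppose $\lambda_\pm w=g\in C^\infty(M,GL_r(\mathbb C))$. For every large $m$, there is $h\in C^\infty(M,GL_m(\mathbb C))$ and a path of invertibles from $g\oplus\tau_h$ to $w\oplus1_m$ with constant expansion $g\oplus1_m$.*

*Proof.* By the symmetry $(\alpha,J)\mapsto(-\alpha,-J)$, it suffices to treat $\mathcal W_+$.

(a) We may assume $\gamma$ is smooth. By Borel's lemma, there are smooth families $a_t,b_t$ in $M_r(\mathcal W^0)$ with expansions $\gamma_t,\gamma_t^{-1}$. The element $1+(a_t-a_s)b_s$ has expansion $\gamma_t\gamma_s^{-1}$. By (A) it is invertible for $|t-s|\le\varepsilon$, with $\varepsilon$ independent of $s$. So an invertible lift $w_s$ of $\gamma_s$ continues for time $\varepsilon$ as $w_t=(1+(a_t-a_s)b_s)w_s$. Finitely many steps suffice.

(b) Write $w=g(1+k)$ with $k$ Schwartz. The compressions of $k$ to $G=\operatorname{Sym}^{\le N}H^{1,0}\otimes\mathbb C^r$ converge to $k$ in norm as $N\to\infty$, uniformly on $M$. After a linear homotopy we may therefore assume $k\in\operatorname{End}G$.

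For large $m$, choose an isometric embedding $V:G\to M\times\mathbb C^m=\Pi\mathcal F\otimes\mathbb C^m$. Extend it by zero to an operator on $\mathcal F\otimes(\mathbb C^r\oplus\mathbb C^m)$. The rotations $U_t=\exp t(V-V^*)$ differ from $1$ by Schwartz symbols, and $U_{\pi/2}=V$ on $G$. Thus
$$(g\oplus1_m)\,U_t\,\big((1+k)\oplus1_m\big)\,U_t^{-1},\qquad0\le t\le\pi/2,$$
joins $w\oplus1_m$ to $g\oplus\tau_h$, where $h=1_m+VkV^*$. ∎

## 4. Computing the character

Write $\equiv$ for equality modulo exact forms.

**Lemma 3.** *For a path $w_t$, $t_0\le t\le t_1$, in $GL_r(\mathcal W^0_\pm)$,*
$$\operatorname{cs}_\pm(w_{t_1})-\operatorname{cs}_\pm(w_{t_0})\equiv\epsilon_\pm\,\rho(\lambda_\pm w).$$

*Proof.* **Step 1: the trace defect.** We claim that in $\mathcal W_\pm$,
$$\overline{\operatorname{Tr}}\,[a,b]=\epsilon_\pm\operatorname{Res}\big(\lambda_\pm a\cdot\delta\lambda_\pm b\big).\tag{5}$$
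We use the binomial expansion [CM, Appendix B]
$$Q^{-z}b\sim\sum_{k\ge0}\binom{-z}{k}\operatorname{ad}_Q^k(b)\,Q^{-k-z}.$$
After sufficiently many terms, the remainder is holomorphic near $z=0$ and has arbitrarily negative order. It vanishes at $z=0$. Insert the expansion into
$$\operatorname{Tr}([a,b]Q^{-z})=\operatorname{Tr}\big(a(bQ^{-z}-Q^{-z}b)\big).$$
Since $\binom{-z}{k}=(-1)^kz/k+O(z^2)$ for $k\ge1$, the value at $z=0$ is $\operatorname{Res}(\lambda a\cdot\delta\lambda b)$. This is (5) for $\mathcal W_+$.

The map $\iota$ reverses products and sends $Q$ to $-Q$. Hence $\iota\operatorname{Ad}_Q\iota=\operatorname{Ad}_Q^{-1}$, and so $\delta\iota=-\iota\delta$. Also $\operatorname{Res}\iota=(-1)^n\operatorname{Res}$. Therefore
$$(-1)^n\operatorname{Res}(\iota\lambda a\cdot\delta\iota\lambda b)=-\operatorname{Res}(\lambda a\cdot\delta\lambda b).$$
Commutators change sign in the opposite algebra, so this is (5) for $\mathcal W_-$.

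**Step 2: the boundary of $\Phi^\pm$.** Let $\mathsf b$ and $\mathsf B$ be the Hochschild and Connes boundaries. On $c=a_0\otimes\dots\otimes a_k$ they are
$$\mathsf bc=\sum_{j<k}(-1)^ja_0\otimes\dots\otimes a_ja_{j+1}\otimes\dots\otimes a_k+(-1)^ka_ka_0\otimes a_1\otimes\dots\otimes a_{k-1},$$
$$\mathsf Bc=\sum_{j=0}^k(-1)^{jk}\,1\otimes a_j\otimes\dots\otimes a_k\otimes a_0\otimes\dots\otimes a_{j-1}.$$
We claim that
$$\Phi^\pm(\mathsf b+u\mathsf B)=u\,d\Phi^\pm+\epsilon_\pm\,\phi\lambda_\pm .\tag{6}$$
We drop the labels $\pm$, and suppress $\lambda_\pm$ under the residue.

Inserting an argument $1$ in the $j$th gap of $I$ multiplies its integrand by $t_j$, and $\sum t_j=1$. Hence $\Phi(\mathsf Bc)=\langle\nabla a_0,\dots,\nabla a_k\rangle$. With $x_0=a_0$ and $x_j=\nabla a_j$ for $j\ge1$, the Leibniz rule then gives
$$d\Phi(c)-\Phi(\mathsf Bc)=\sum_{m=1}^k(-1)^{m-1}\langle x_0,\dots,x_{m-1},[\theta,a_m],x_{m+1},\dots,x_k\rangle.\tag{7}$$
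In each rotation of the $m$th bracket, use
$$\int_0^te^{-su\theta}\,u[\theta,a_m]\,e^{-(t-s)u\theta}\,ds=a_me^{-tu\theta}-e^{-tu\theta}a_m .$$
This attaches $a_m$ to its left neighbour with a plus sign, and to its right neighbour with a minus sign. The two rotations in which $[\theta,a_m]$ stands first or last each leave one term with no neighbour. Up to their common Koszul sign, these two terms add up to
$$-\overline{\operatorname{Tr}}\,\big[I(x_{m+1},\dots,x_k,x_0,\dots,x_{m-1}),\,a_m\big].$$
Apply (5) and rotate back under the trace $\operatorname{Res}$, which removes that sign. We obtain
$$\begin{aligned}u\langle\dots,x_{m-1},[\theta,a_m],x_{m+1},\dots\rangle={}&\langle\dots,x_{m-1}a_m,x_{m+1},\dots\rangle-\langle\dots,x_{m-1},a_mx_{m+1},\dots\rangle\\&-\epsilon\operatorname{Res}\,a_0\,I(x_1,\dots,\delta a_m,\dots,x_k).\end{aligned}$$
For $m=k$, the second bracket on the right means $\langle a_ka_0,x_1,\dots,x_{k-1}\rangle$. Now sum with the signs $(-1)^{m-1}$. Since $\nabla(a_ja_{j+1})=x_ja_{j+1}+a_jx_{j+1}$ for $j\ge1$, the right side becomes $\Phi(\mathsf bc)-\epsilon\phi(\lambda c)$. Together with (7), this proves (6).

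**Step 3: transgression.** Take $X,y,T_l$ for the path $w$, and put $S_l=\mathsf B(y\otimes X^{\otimes l})$. By cyclic symmetry, $\mathsf By=S_0$ and $\mathsf BT_{l-1}=l\,S_l$ for $l\ge1$.

In $\mathsf bT_l$, the terms multiplying $y$ by a neighbour add up to $-\frac d{dt}X^{\otimes(l+1)}$, because $wy=\dot w$ and $yw^{-1}=-\frac d{dt}w^{-1}$. Every other term contains an entry $1$, and survives only if that entry is in position zero. The survivors are the $2l+1$ terms of $S_l$. Thus
$$\mathsf bT_l=S_l-\tfrac d{dt}X^{\otimes(l+1)}.$$
The $S_l$ cancel in $(\mathsf b+u\mathsf B)\xi(w)$, leaving $\frac d{dt}\operatorname{Ch}(w)$. Apply (6) and integrate in $t$. ∎

**Lemma 4.** *For smooth invertible matrix functions $g,h$ on $M$,*
$$\operatorname{cs}_\pm(\tau_h)=\operatorname{ch}(h)\,e^{\pm c_1/2},\qquad\operatorname{cs}_+(g)=(-1)^n\operatorname{cs}_-(g).$$

*Proof.* Let $q$ be $1$ or $\Pi$, and let $w=1+q(h-1)$. Then $\nabla w=q\,dh$ and $\nabla(w^{-1})=q\,d(h^{-1})$, and these commute with $\theta$, as does $w^{-1}$. Each of the $2l+2$ rotations in $\Phi^\pm(X^{\otimes(l+1)})$ therefore contributes
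$$\frac{(-1)^l}{(2l+2)!}\operatorname{tr}(h^{-1}dh)^{2l+1}\ \overline{\operatorname{Tr}}\,(q\,e^{-u\theta_\pm}).$$
Hence $\operatorname{cs}_\pm(w)=\operatorname{ch}(h)\,\overline{\operatorname{Tr}}\,(q\,e^{\mp u\theta})$. For $q=\Pi$, the last factor is $e^{\mp u\operatorname{tr}F/2}=e^{\pm c_1/2}$.

For $q=1$, we must show that $\overline{\operatorname{Tr}}\,e^{u\theta}=(-1)^n\,\overline{\operatorname{Tr}}\,e^{-u\theta}$. If $a$ is a homogeneous polynomial of degree $2j$, Mehler's formula gives
$$\operatorname{Tr}(ae^{-tQ})=\text{const}\cdot(\cosh t)^{-n}(\tanh t)^{-n-j}.$$
By the Mellin transform, $\overline{\operatorname{Tr}}\,a$ is the constant term of this function at $t=0$. It vanishes when $n+j$ is odd, since the function is then odd. So $\overline{\operatorname{Tr}}\,\iota a=(-1)^n\,\overline{\operatorname{Tr}}\,a$ for every even polynomial $a$. The coefficients of the form $e^{-u\theta}$ are even polynomials, and $\iota(e^{-u\theta})=e^{u\theta}$. ∎

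## 5. Proof of the theorem

Adding an identity block changes neither the index nor the form (1), so we do this freely.

The path $f$ joins $f_0$ to the leading term of $w_+$. By Lemma 1, we may therefore assume that $f_0$ is homotopic to an invertible matrix function $g$ on $M$. The segment from $f_0$ to $\gamma_0$ has constant leading term, so it consists of invertibles. Thus $\gamma$ extends to a path $\gamma_t$, $-1\le t\le1$, of invertible matrices over $\mathcal B^0$ with $\gamma_{-1}=g$.

Apply Lemma 2(a) to $w_+$ over $[-1,1]$ and to $w_-$ over $[-1,0]$. Then apply Lemma 2(b) to both starting points, with the same $m$. Add the block $1_m$ throughout, and set $\gamma_t=g\oplus1_m$ on $[-2,-1]$. We obtain paths of invertibles $w_+(t)$, $-2\le t\le1$, and $w_-(t)$, $-2\le t\le0$, with
$$\lambda_\pm w_\pm(t)=\gamma_t,\qquad w_+(1)=w_+,\qquad w_-(0)=w_-,\qquad w_\pm(-2)=g\oplus\tau_{h_\pm}.$$

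**The index.** Let $f_t$ denote the leading term of $\gamma_t$ for all $t$. Consider the invertible extended symbols
$$\sigma_t=\begin{cases}\big(w_+(t),\ w_-,\ (f_{ts})_{0\le s\le1}\big),&0\le t\le1,\\[2pt]\big(w_+(t),\ w_-(t),\ \text{the constant path }f_t\big),&-2\le t\le0.\end{cases}$$
They join $\sigma$ to $g\oplus(\tau_{h_+},\tau_{h_-},1)$. Multiplication by $g$ is an invertible operator. By (B), $\operatorname{Index}\mathcal L$ therefore equals the right side of (2).

**The character.** Put $\rho'=\rho(\gamma|_{[-2,0]})$. Lemma 3 gives
$$\operatorname{cs}_+(w_+)\equiv\operatorname{cs}_+(g)+\operatorname{cs}_+(\tau_{h_+})+\rho'+\rho(\gamma|_{[0,1]}),$$
$$\operatorname{cs}_-(w_-)\equiv\operatorname{cs}_-(g)+\operatorname{cs}_-(\tau_{h_-})+(-1)^n\rho' .$$
Substitute these in (1). All the $\rho$ terms cancel, and Lemma 4 yields
$$\chi(w_+,w_-,\gamma|_{[0,1]})\equiv\operatorname{ch}(h_+)e^{c_1/2}-(-1)^n\operatorname{ch}(h_-)e^{-c_1/2}.$$
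So the form (1) is closed. By Stokes' theorem, its integral against $\hat A(M)$ is also the right side of (2). ∎
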